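# Floer theory for Lagrangian immersions with arbitrary self-intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akaho and Joyce associate a gapped filtered $A_\infty$ algebra, unique up to canonical homotopy equivalence, to a compact relatively spin Lagrangian immersion $\iota:L\to M$ whose self-intersections are transverse double points. We remove the hypothesis on self-intersections. To every compact relatively spin Lagrangian immersion in a compact symplectic manifold we associate a filtered $A_\infty$ algebra $A(\iota)$, again unique up to canonical homotopy equivalence. This yields a moduli space of bounding cochains and Floer cohomology groups.

If $\iota$ is *locally exact*, as every real analytic immersion is, then $A(\iota)$ has a canonical gapped minimal model of finite rank. For transverse double points this is the algebra of Akaho and Joyce. We also show that for a general smooth immersion no gapped model need exist.

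## 1. Introduction

Let $(M,\omega)$ be a compact symplectic $2n$-manifold with $n\ge1$, and $\iota:L\to M$ a compact Lagrangian immersion with a relative spin structure. For embedded $L$, Fukaya, Oh, Ohta and Ono [FOOO] construct a gapped filtered $A_\infty$ algebra, from which bounding cochains and Floer cohomology are defined. Akaho and Joyce [AJ, Th. 11.2] extend this to immersions with only transverse double points, and prove that the algebra is independent of choices up to canonical homotopy equivalence. Fukaya [Fuk1] allows clean self-intersections.

Our aim is to dispense with all conditions on how $L$ meets itself. We prove three results.

* For every $\iota$ there is a filtered $A_\infty$ algebra $A(\iota)$, independent of choices up to canonical homotopy equivalence (Theorem 4.3).
* Suppose the symplectic action is locally constant along the self-intersection set. This holds if $\iota$ is real analytic, or clean, or has finitely many self-intersection points of any multiplicity and order of tangency. Then $A(\iota)$ has a canonical gapped minimal model of finite rank, so the theorem of Akaho and Joyce holds for $\iota$ with its full conclusion (Theorem 5.4).
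* Every $(M,\omega)$ contains a smooth immersion for which $A(\iota)$ is not weakly equivalent to any gapped algebra (Theorem 6.2). So gappedness cannot be added to the first result.

The closest earlier work concerns two or more Lagrangians meeting non-transversely. In [FOOO, §6.5.4] their Floer cohomology over the Novikov ring is defined as a limit under Hamiltonian perturbation. Fukaya [Fuk2, Cor. 1.5] upgrades this to a completed dg category whose objects are Lagrangians with bounding cochains. There each Lagrangian must still have clean self-intersection. A Hamiltonian diffeomorphism of $M$ cannot remove a degenerate self-intersection, and a deformation which does remove it changes the curved algebra itself. Fukaya conjectures that his category is gapped, with finitely generated Floer cohomology, for real analytic Lagrangians [Fuk2, Conj. 1.8]. Theorem 5.4 proves the corresponding statement for our algebras.

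Palmer and Woodward [PW] follow Floer cohomology through a generic self-tangency in rational symplectic manifolds. In Weinstein manifolds, Ike and Kuwagaki [IK] construct a sheaf-theoretic curved dg algebra for immersed Lagrangian branes.

Our method is to approximate $\iota$ by generic immersions $\iota_j$ in an immersed Weinstein neighbourhood. An energy gap, uniform in the approximation, provides elements $e_j$ which are almost isomorphisms from $\iota_j$ to $\iota_{j+1}$. Then $A(\iota)$ is the germ at infinity of a homotopy limit along the $e_j$. The loss of valuation in the $e_j$ disappears in the germ.

Several ideas are borrowed. Comparing Lagrangians through a distinguished bimodule element, and taking limits with energy loss, come from [Fuk1, Prop. 6.6] and [Fuk2]. The interval and triangle algebras, and the passage from $A_{N,0}$ to $A_\infty$ algebras, follow [AJ, §§9–11]. Lemma 2.2 is a quantitative form of the Goldman–Millson argument [GM], and the example in Theorem 6.2 is modelled on [FOOO, Ex. 6.5.40].

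Section 2 gives the algebra we need and states what we take from [AJ]. Section 3 contains the geometry. The two constructions occupy §4 and §5, and §6 treats bounding cochains, Floer cohomology and the counterexample. References to [AJ] use the numbering of its first arXiv version.

## 2. Background material on filtered $A_\infty$ algebras

### 2.1. Algebras, morphisms and homotopies

Let $\Lambda$ be the Novikov field over $\mathbb Q$ in the variable $T$, with valuation $v$, valuation ring $\Lambda_0$ and maximal ideal $\Lambda_+$. We use $\mathbb Z_2$-gradings, as in [AJ, Rem. 13.2], shifted so that all $\mathfrak m_k$ are odd. For a multilinear map $\phi$ of valued spaces, put $v(\phi)=\inf\big(v(\phi(x_1,\dots,x_k))-\sum v(x_i)\big)$.

**Definition 2.1.** A *filtered $A_\infty$ algebra* is a graded $\Lambda$-vector space $A$ with a complete non-archimedean valuation, and operations $\mathfrak m_k$, $k\ge0$, satisfying the $A_\infty$ relations, with $v(\mathfrak m_k)\ge0$ and $v(\mathfrak m_0)>0$. Thus $A_{\ge0}=\{v\ge0\}$ is an $A_\infty$ algebra over $\Lambda_0$. *Morphisms* $\phi$ and *homotopies* $H$ satisfy the equations of [AJ, Def. 3.14], with all components of valuation $\ge0$ and $v(\phi_0),v(H_0)>0$. *Homotopic* refers to the equivalence relation generated by homotopies.

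We call $A$ *gapped* if $A=V\hat\otimes\Lambda$ and $\mathfrak m_k=\sum_{\lambda\in G}T^\lambda\mathfrak m_k^\lambda$, where $G\subset[0,\infty)$ is a discrete monoid and the $\mathfrak m_k^\lambda$ are defined over $\mathbb Q$. It is *minimal* if also $\mathfrak m_1^0=0$.

For $0<\delta\le v(\mathfrak m_0)$ define a $\Lambda_0$-module
$$Q_\delta(A)=H(A_{>0}/A_{>\delta},\mathfrak m_1).$$
A morphism is a *weak homotopy equivalence* if it induces isomorphisms on $Q_\delta$ for all small $\delta$. Homotopy equivalences have this property. For gapped $A$ and small $\delta$,
$$Q_\delta(A)=H(V,\mathfrak m_1^0)\otimes\Lambda_+/T^\delta\Lambda_+,\tag{1}$$
so the notion extends that of [AJ]. A map of $\Lambda_0$-modules is an *$\epsilon$-isomorphism* if $T^\epsilon$ kills its kernel and cokernel.

For even $b,b'$ of positive valuation put
$$\Theta(b)=\sum_k\mathfrak m_k(b,\dots,b),\qquad \mathfrak m_1^{b,b'}(x)=\sum_{k,l}\mathfrak m_{k+l+1}(b^{\otimes k},x,b'^{\otimes l}).$$
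Then
$$\mathfrak m_1^{b,b}\Theta(b)=0,\qquad \Theta(b)-\Theta(b')=\mathfrak m_1^{b,b'}(b-b').\tag{2}$$
We call $b$ a *bounding cochain* if $\Theta(b)=0$. *Gauge equivalence* is generated by the relations $b-b'=\mathfrak m_1^{b,b'}(H)$ with $v(H)>0$.

Given filtered algebras $C,A$, let $\operatorname{Conv}(C,A)$ consist of the sequences of multilinear maps $\phi_k:C^k\to A$ with $v(\phi_k)\ge0$. It is the usual convolution $A_\infty$ algebra of maps from the bar coalgebra of $C$ to $A$. Fix a real number $0<\kappa\le v(\mathfrak m_0^C)$ and set $v(\phi)=\inf_k(v(\phi_k)+k\kappa)$. This valuation is complete, and the operations do not lower it. The bounding cochains of $\operatorname{Conv}(C,A)$ are the morphisms $C\to A$, and gauge equivalence is homotopy.

### 2.2. Lifting bounding cochains

Let $P$ be a filtered algebra or a convolution algebra, and $I\subset P$ a closed ideal. For $0\le\epsilon<\delta$, call $I$ *$(\epsilon,\delta)$-acyclic* if whenever $x\in I$ has $v(x)\ge\lambda$ and $v(\mathfrak m_1x)\ge\lambda+\delta$, there is $y\in I$ with
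$$v(y)\ge\lambda-\epsilon,\qquad v(x-\mathfrak m_1y)\ge\lambda+\delta-\epsilon.$$
Call $I$ *$(\epsilon,\eta)$-contractible* if there is an odd linear $K:I\to I$ with $v(K)\ge-\epsilon$ and $v(1-[\mathfrak m_1,K])\ge\eta-\epsilon$. Taking $y=Kx$ shows that $I$ is then $(\epsilon,\delta)$-acyclic for $\epsilon<\delta\le\eta$.

We shall use the following criterion.

(∗) If $v(\mathfrak m_1^2)\ge\eta$, and $\Xi=[\mathfrak m_1,K]$ is invertible with $v(K),v(\Xi^{-1})\ge-\epsilon$, then $I$ is $(4\epsilon,\eta)$-contractible.

Indeed, $[\mathfrak m_1,K\Xi^{-1}]=1+K\Xi^{-1}(\mathfrak m_1^2K-K\mathfrak m_1^2)\Xi^{-1}$.

**Lemma 2.2.** *Suppose $I$ is $(\epsilon,\delta)$-acyclic.*

(a) *If $\Theta(b)\in I$ and $v(b),v(\Theta(b))\ge a\ge\delta+\epsilon$, then $\Theta(b+x)=0$ for some $x\in I$ with $v(x)\ge a-\epsilon$.*

(b) *If $b,b'$ are bounding cochains of valuation $\ge\delta$, then $(I,\mathfrak m_1^{b,b'})$ is acyclic. If also $b-b'\in I$, then $b,b'$ are gauge equivalent.*

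(c) *In any $P$, given a bounding cochain $b$ and an odd $H$ with $v(H)>0$, the equation $b-b'=\mathfrak m_1^{b,b'}(H)$ has a unique solution $b'$ of positive valuation. It is a bounding cochain. The same holds with the roles of $b,b'$ exchanged.*

*Proof.* (a) Put $b_0=b$. Suppose $v(b_i)\ge a-\epsilon\ge\delta$, and $\Theta(b_i)\in I$ has valuation $\lambda\ge a$. By (2), $v(\mathfrak m_1\Theta(b_i))\ge\lambda+\delta$. Choose $y$ for $x=\Theta(b_i)$ as in the definition, and put $b_{i+1}=b_i-y$. Then $\Theta(b_{i+1})\in I$ differs from $\Theta(b_i)-\mathfrak m_1y$ by terms of valuation $\ge v(y)+\delta$. Hence $v(\Theta(b_{i+1}))\ge\lambda+\delta-\epsilon$, and the $b_i$ converge to a solution.

(b) A cycle $x$ satisfies $v(\mathfrak m_1x)\ge v(x)+\delta$. So there is $y$ with $v(y)\ge v(x)-\epsilon$ and $v(x-\mathfrak m_1^{b,b'}y)\ge v(x)+\delta-\epsilon$. Iterating gives a primitive of valuation $\ge v(x)-\epsilon$. Apply this to $x=b-b'$, which is a cycle by (2).

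(c) The equation is a fixed point problem for a contraction. By (2), $\Theta(b')=-(\mathfrak m_1^{b,b'})^2H$. The $A_\infty$ relations express this as a sum of terms containing both $H$ and $\Theta(b')$. Thus $v(\Theta(b'))\ge v(\Theta(b'))+v(H)$, which forces $\Theta(b')=0$. ∎

**Corollary 2.3.** (a) *A strict morphism $p:P\to A$ is a homotopy equivalence if it has a linear section of valuation $\ge0$ and a $(0,\eta)$-contractible kernel, for some $\eta>0$.*

(b) *A weak homotopy equivalence $\phi:A\to B$ induces a bijection on gauge classes of bounding cochains, and isomorphisms on the cohomology of $\mathfrak m_1^{b,b}$.*

*Proof.* (a) Put $I=\ker p$. Composition with $K$ anticommutes with the bar differential, so $\operatorname{Conv}(C,I)$ is $(0,\delta)$-acyclic for every $C$ and all small $\delta$. Lemma 2.2(a) in $\operatorname{Conv}(A,P)$ corrects the linear section to a morphism $q$ with $p\circ q=\mathrm{id}$. Lemma 2.2(b) in $\operatorname{Conv}(P,P)$ then shows that $q\circ p$ is homotopic to the identity.

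(b) Write $\phi_*a=\sum\phi_k(a,\dots,a)$. Let $P=A\oplus B[-1]\oplus B$ be the mapping path algebra of $\phi$, so that, up to the sign of the middle entry,
$$\Theta(a,H,b)=\big(\Theta(a),\ \phi_*a-b-\mathfrak m_1^{\phi_*a,b}(H),\ \Theta(b)\big).$$
The projections to $A$ and $B$ are strict and have isometric linear sections. Up to terms of valuation $\ge v(\phi_0)$, their kernels are the cones of $\mathrm{id}_B$ and $\phi_1$. So $Q_\delta$ of each kernel vanishes for small $\delta$. Multiplying $x$ by $T^{\epsilon-\lambda}$ shows that the kernels are $(\epsilon,\delta)$-acyclic for every $0<\epsilon<\delta$.

For either projection, bounding cochains lift by Lemma 2.2(a), gauge equivalences lift by (c), and two lifts are equivalent by (b). So both projections induce bijections, and the resulting bijection is $\phi_*$. The claim on cohomology follows from Lemma 2.2(b). ∎

### 2.3. The algebras of Akaho and Joyce

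All relative spin structures below have the same background data. Call a family of compact Lagrangian immersions *transverse* if the disjoint union of each finite subfamily has only transverse double points.

**Theorem 2.4** ([AJ, Th. 11.2, Cor. 11.4]). *Let a finite transverse family have total source $L'$ and set $R$ of ordered double points. Then*
$$F=\Big(H^*(L';\mathbb Q)\oplus\bigoplus_{x\in R}\mathbb Qx\Big)\otimes\Lambda$$
*carries a minimal gapped filtered $A_\infty$ structure. Any two outcomes of the construction are related by an isomorphism $\mathfrak j$, determined up to homotopy. These isomorphisms compose up to homotopy.*

We regard each $x\in R$ as a generator of its orientation line, so that $\mathfrak j_1^0$ is the identity.

Label each generator by its component of $L'$ or by its ordered double point. Let $\mathcal J$ be a compact family of compatible almost complex structures containing all those used. Call a multilinear map *supported* if $T^Ex_0$ can occur in its value on $x_1,\dots,x_k$ only when there is a planar rooted tree of the following kind.

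* The vertices carry stable polygons, each holomorphic for some $J\in\mathcal J$, with matching labels along the edges.
* The external edges have the labels of $x_0,\dots,x_k$.
* The total area is $E$, and the total Maslov index is the one required by the integer degrees of [AJ].

We allow the tree with no vertices. Thus the identity is supported, and so are composites of supported maps.

We use three properties which are read off from the proof of Theorem 2.4, rather than from its statement.

**(P1)** *The operations, isomorphisms and homotopies can be taken to be supported.* The geometric operations are virtual chains of spaces of polygons. Everything else is obtained from them by sums over trees, or by obstruction theory for a differential which preserves labels. In the latter case one takes the primitive to be zero for those labels and energies for which the obstruction is zero.

**(P2)** *The construction is local in the moduli spaces.* Perturbations are chosen by induction over boundary strata. They therefore restrict to valid choices on any class of moduli spaces closed under taking boundary factors. Also, $F$ is related by supported equivalences to the geometric $A_{N,0}$ algebras of [AJ, §7], for every $N$. In particular $F$ is a curved category with morphism spaces $F(X,Y)$. Its part belonging to a subfamily is an outcome for that subfamily, and likewise for $\mathfrak j$ and homotopies.

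**(P3)** *The area zero part of $\mathfrak m_2$ is the cup product on $H^*(L')$, and the unit class acts as the identity, with the usual signs.* On double points this is the contribution of the constant triangle.

A *model* for a finite transverse family is a supported minimal structure on $F$, together with a supported homotopy class of supported isomorphisms, with leading term the identity, to an outcome of Theorem 2.4. Any two models have a preferred class of isomorphisms between them. A model for a countable family is a structure whose finite restrictions are models, compatibly and for a single $\mathcal J$.

**Lemma 2.5.** *Every countable transverse family has a model. Any two models are related by a supported isomorphism whose finite restrictions lie in the preferred classes. It is unique up to supported homotopy.*

*Proof.* Given a model for the first $m$ members, take an outcome for the first $m+1$ and a preferred isomorphism on the first $m$. Extend this by the identity to tuples involving the new member, and pull back the structure. Induction gives existence.

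Given a preferred isomorphism on $m$ members, choose one on $m+1$ members and a homotopy from its restriction to the given one. Extend the homotopy by zero. Lemma 2.2(c) in the convolution algebra produces a preferred isomorphism extending the given one.

For two fixed isomorphisms, the homotopy equation is affine linear in $H$. Each of its rational coefficients involves finitely many coefficients of a supported $H$, by Gromov compactness. Every finite subsystem is solvable by Theorem 2.4, so the whole linear system is solvable. ∎

## 3. Holomorphic polygons near an immersion

From now on $\iota:L\to M$ is any compact Lagrangian immersion with a relative spin structure. Extend it to a symplectic immersion $\Phi:W\to M$ of a neighbourhood of the zero section in $T^*L$. Pull back a metric from $M$, and fix $\rho>0$ such that the $5\rho$-neighbourhood of the zero section has compact closure in $W$.

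A *perturbation* is a function $f\in C^\infty(L)$ for which the graph of $df$ lies within $\rho$ of the zero section. Put $\iota_f=\Phi\circ df$ and $\|f\|=\max|f|$. A countable set of perturbations is *generic* if the $\iota_f$ form a transverse family. By transversality, a residual set of perturbations can be added to any given generic set. We write $F(f,g)$ for the morphism spaces of a model.

A corner $(p,q)$, with $\iota_f(p)=\iota_g(q)$, is *diagonal* if $p=q$. We count ordinary boundary marked points, and classes in $H^*(L)\subset F(f,f)$, as diagonal.

### 3.1. A uniform energy gap

**Lemma 3.1.** *There is $\hbar>0$, depending on $\mathcal J$ but not on the perturbations, with the following properties. For $J\in\mathcal J$, every $J$-holomorphic sphere of area $<\hbar$ is constant. Let $u$ be a $J$-holomorphic polygon of area $<\hbar$, with smooth domain and boundary on the $\iota_f$. If all its corners but possibly one are diagonal, then all are diagonal, and $u$ lifts to a polygon in $W$ with boundary on the graphs.*

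*Proof.* The claim on spheres is standard. Identify the domain of $u$ with the upper half-plane, placing the exceptional corner, if any, at $\infty$. Since the other corners are diagonal, the boundary values have a continuous lift $\bar u:\mathbb R\to W$ lying on the graphs.

For small $\hbar$, the interior mean value inequality [MS, Lem. 4.3.1] and the energy identity give
$$|du(x,y)|\le\rho/y,\qquad\|du\|_{L^2}\le\rho.$$
By Cauchy–Schwarz on $[x,x+y]\times[0,y]$, there is $x'\in[x,x+y]$ for which $u(\{x'\}\times[0,y])$ has length $\le\rho$. Thus $(x,y)$ is joined to the boundary, within $\mathbb R\times[0,y]$, by a path whose image has length $\le2\rho$.

It follows that any continuous lift of $u$ on a strip $\mathbb R\times[0,y_0]$ which extends $\bar u$ stays within $3\rho$ of the zero section. On that region $\Phi$ has local inverses on balls of a fixed radius. As $u$ is uniformly continuous, the lift extends to height $y_0+\eta$, with $\eta>0$ independent of $y_0$. Starting from $y_0=0$, we lift all of $u$.

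A connected neighbourhood of $\infty$ maps into an arbitrarily small ball, so there the lift uses a single local inverse of $\Phi$. Hence $\bar u(-\infty)=\bar u(+\infty)$, and the last corner is diagonal. ∎

Extend $\Phi^*J$ from the $4\rho$-neighbourhood to a structure on $T^*L$ which is convex at infinity and has bounded geometry. After decreasing $\hbar$, the same estimate confines polygons of area $<\hbar$ in $T^*L$ to the $3\rho$-neighbourhood. So the moduli spaces of diagonal polygons of area $<\hbar$ in $M$ coincide with those in $T^*L$.

By induction from the ends of a tree, Lemma 3.1 also applies to trees of polygons. Since an exact graph bounds no nonconstant disc, we obtain:

**Corollary 3.2.** *A supported map with no inputs has valuation $\ge\hbar$. In a term of area $<\hbar$ of a supported map, if all but possibly one of the inputs and the output are diagonal, then all are, and the tree lifts to $T^*L$.*

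### 3.2. Continuation elements

For a diagonal generator $x=(p,p)$ of $F(f,g)$ with $f\ne g$, put $a(x)=\pm(f-g)(p)$. Put $a=0$ on $H^*(L)$. The universal sign is chosen so that a polygon in $T^*L$ with inputs $x_1,\dots,x_k$ and output $x_0$ has area $a(x_0)-\sum_{i\ge1}a(x_i)$.

Let $C(f,g)$ be the $\mathbb Q$-span of the elements $T^{a(x)}x$, for diagonal $x$. Grade it by Morse index, or by cohomological degree if $f=g$. These unshifted integer degrees lie in $[0,n]$. We consider only perturbations with $\|f\|\le\hbar/100$.

By Corollary 3.2, the terms of area $<\hbar$ in $\mathfrak m_k$, $\mathfrak j_k$ and $H_k$ preserve the spaces $C(f,g)$. Denote them by a superscript $\Delta$. Lifted polygons have Maslov index zero, so these maps have degrees $2-k$, $1-k$ and $-k$ respectively.

**Proposition 3.3.** *For $f\ne g$, the complex $(C(f,g),\mathfrak m_1^\Delta)$ is isomorphic to the Morse complex of $\pm(f-g)$, preserving the action filtration. There are cocycles $e_{fg}\in C^0(f,g)$, with $e_{ff}$ the unit class, such that*
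$$\mathfrak m_2^\Delta(e_{fg},e_{gh})=e_{fh}\qquad\text{for all }f,g,h.$$
*They are preserved by preferred isomorphisms. For perturbations close to $0$ they do not depend on $\Phi$.*

*Proof.* By Lemma 3.1 and (P2), we may compute $\mathfrak m_1^\Delta$ and $\mathfrak m_2^\Delta$ for the graphs in $T^*L$, where the construction also applies [AJ, Rem. 13.7(iii)]. Changing the choices there acts on $C(f,g)$ by the identity plus terms which strictly increase $a$, and preserves products on cohomology.

We can therefore use the classical computation for exact graphs, due to Floer [Flo] and Fukaya and Oh [FO]; see [Abo] for signs. For suitable choices the Floer complex is the Morse complex, and the product for three distinct graphs induces the cup product. Let $e_{fg}$ correspond to $1\in H^0(L)$. There are no coboundaries in degree $0$, so the product formula holds for distinct $f,g,h$.

On each component of $L$, the element $e_{fg}$ is the unique cocycle of degree $0$ with coefficient $1$ at an absolute minimum of $a$. (The orientation line at a minimum is canonically trivial.) A map equal to the identity plus terms increasing $a$ preserves this property. This proves invariance under $\mathfrak j_1^\Delta$ and, by (P3), the product formula when $f=g$ or $g=h$.

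In the remaining case, $\mathfrak m_2^\Delta(e_{fg},e_{gf})=c\,e_{ff}$ with $c$ locally constant on $L$. Adjoin a generic $h$. Associativity gives $c\,e_{fh}=\mathfrak m_2^\Delta(e_{fg},e_{gh})=e_{fh}$, so $c=1$.

Another choice of $\Phi$ describes the same small perturbations, after reparametrizing $L$ and replacing $f$ by $f+S\circ df$, where $S$ vanishes on the zero section. This does not change the diagonal points or their actions. The space of germs of $\Phi$ is connected, so their degrees and the trivializations of orientation lines are also unchanged. ∎

For degree reasons, $\mathfrak m_k^\Delta$ for $k\ge3$, $\mathfrak j_k^\Delta$ for $k\ge2$, and $H_k^\Delta$ for $k\ge1$ vanish on continuation elements. Also $v(e_{fg})\ge-\|f-g\|$.

**Lemma 3.4.** *If $\|f\|,\|g\|,\|h\|\le\epsilon$, then the cones of*
$$\mathfrak m_2(e_{fg},\cdot):F(g,h)\to F(f,h)\quad\text{and}\quad\mathfrak m_2(\cdot,e_{gh}):F(f,g)\to F(f,h)$$
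*are $(10\epsilon,\hbar)$-contractible.*

*Proof.* Reduce the lattices $F_{\ge0}$ modulo $T^\hbar$. They become complexes of free $\Lambda_0/T^\hbar$-modules, and
$$\mu=\mathfrak m_2(T^{2\epsilon}e_{fg},\cdot),\qquad\nu=\mathfrak m_2(T^{2\epsilon}e_{gf},\cdot)$$
become chain maps. By Proposition 3.3 and the relation involving $\mathfrak m_3$, both composites are homotopic to $\pm T^{4\epsilon}$ times multiplication by a unit class. This multiplication is an automorphism by (P3).

In the exact triangle of $\mu$, both maps adjacent to the cone are therefore killed by $T^{4\epsilon}$. Hence $T^{8\epsilon}$ times the identity of the cone is null-homotopic. Lift the homotopy to $\Lambda_0$ and divide by $T^{8\epsilon}$. Removing the factor $T^{2\epsilon}$ from $\mu$ costs at most a further $2\epsilon$. The second map is treated in the same way. ∎

## 4. Filtered $A_\infty$ algebras from arbitrary immersions

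**Definition 4.1.** For $r=0,1,2$, let $S_r$ be the dg algebra with basis the faces $(i_0\cdots i_p)$ of the $r$-simplex, in degree $p$. The product is $(i\cdots j)(j\cdots k)=(i\cdots j\cdots k)$, with other products zero. The only nonzero differential is $d(02)=-(012)$.

Let $D$ have orthogonal idempotents $o_j$, for $j\ge1$, and elements $t_j=o_jt_jo_{j+1}$ of degree $1$, with $t_it_j=0$ and $d=0$. The basis elements $\sigma$ of $S_r\otimes D$ are the cells of the product of a simplex and a ray. Each has an initial vertex $\sigma_-$ and a terminal vertex $\sigma_+$. The sum $\eta$ of the $1$-cells satisfies $d\eta+\eta^2=0$.

Let $\mathbf f^0,\dots,\mathbf f^r$ be sequences of perturbations tending to $0$ in $C^\infty$, whose terms together form a generic set. Choose a model $F$ for this set, and label the vertex $(i)\otimes o_j$ by $f^i_j$. The space
$$\prod_\sigma F(\sigma_-,\sigma_+)\otimes\sigma$$
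has the tensor product $A_\infty$ structure. Its operations are $\pm\mathfrak m_k(x_1,\dots,x_k)\otimes\sigma_1\cdots\sigma_k$, with $d$ added to $\mathfrak m_1$. We use the Koszul signs for which $\Theta(b)$ corresponds to $db+b^2$ when $F$ is a dg category.

Twist this structure by
$$e=\sum_{\dim\sigma=1}e_{\sigma_-\sigma_+}\otimes\sigma,$$
that is, insert $e$ in all possible positions. At most $r+1$ insertions contribute. We disregard the finitely many $j$ for which the perturbations are too large for §3.2.

For a family $x=(x_\sigma)$ with valuations bounded below, let $v(x)$ be the lower limit of $v(x_\sigma)$ as $\sigma$ tends to infinity along the ray. Define $A(\mathbf f^0,\dots,\mathbf f^r)$ to be the space of such families modulo the *null families*, those with $v(x)=\infty$. It is complete, being a quotient of a complete space by a closed subspace.

Since $v(e)\ge0$, the twisted operations have valuation $\ge0$. By Corollary 3.2, Proposition 3.3 and $d\eta+\eta^2=0$, all terms of area $<\hbar$ in the twisted curvature cancel. So $A(\mathbf f^0,\dots,\mathbf f^r)$ is a filtered $A_\infty$ algebra with $v(\mathfrak m_0)\ge\hbar$.

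**Proposition 4.2.** *Restriction to any face of the $r$-simplex is a strict homotopy equivalence.*

*Proof.* Restriction is a strict morphism, and extension by zero is a linear section. Consider first restriction to the vertex $0$. The cells of the kernel form pairs $\tau\otimes c$ and $(0\tau)\otimes c$, where $\tau$ is a face not containing $0$ and $c$ is a cell of $D$.

Within each pair, $\mathfrak m_1$ is the differential of the cone of multiplication by a continuation element. Every other component of $\mathfrak m_1$ strictly increases $\dim\tau+\dim c$.

Let $K$ be the product of the operators of Lemma 3.4. Their losses tend to zero along the ray, so $v(K)\ge0$. Moreover $[\mathfrak m_1,K]=1+\nu+E$, where $\nu$ is nilpotent, $v(\nu)\ge0$ and $v(E)\ge\hbar$. By (∗), the kernel is $(0,\hbar)$-contractible, and Corollary 2.3(a) applies.

For $r=1$, restriction to the vertex $1$ is handled symmetrically. For $r=2$, it follows successively that the restrictions to $(01)$ and $(02)$, to the vertices $1$ and $2$, and to $(12)$ are homotopy equivalences. ∎

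**Theorem 4.3.** *Let $(M,\omega)$ be a compact symplectic manifold and $\iota:L\to M$ any compact Lagrangian immersion with a relative spin structure.*

(a) *The filtered $A_\infty$ algebra $A(\iota):=A(\mathbf f)$ depends, up to canonical homotopy equivalence, only on $(M,\omega)$, $\iota$ and the relative spin structure. That is, between the outcomes of any two choices of $\Phi$, $J$, $\mathbf f$ and model there is a homotopy equivalence, determined up to homotopy.*

(b) *For any three outcomes, these equivalences commute up to homotopy.*

*Proof.* First we vary the model, and with it $J$. Let $\mathfrak j:F\to F'$ be as in Lemma 2.5. Tensor $\mathfrak j$ with the identity of $S_r\otimes D$ and twist by $e$. The result is a morphism whose constant term is $\sum_k\mathfrak j_k(e,\dots,e)-e$. By §3, this has valuation $\ge\hbar$ in the germ.

A supported homotopy $H$ likewise induces a homotopy, whose constant term $\sum_kH_k(e,\dots,e)$ has valuation $\ge\hbar$. These constructions respect composition and restriction to faces. So the algebras of Definition 4.1, together with their restriction maps, are independent of the model up to canonical homotopy equivalence.

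Next we vary the sequence. If the union of $\mathbf f$ and $\mathbf g$ is generic, the diagram
$$A(\mathbf f)\longleftarrow A(\mathbf f,\mathbf g)\longrightarrow A(\mathbf g)$$
defines a homotopy class of equivalences $t_{\mathbf{fg}}$. If the union of $\mathbf f,\mathbf g,\mathbf h$ is generic, Proposition 4.2 for $A(\mathbf f,\mathbf g,\mathbf h)$ gives
$$t_{\mathbf{gh}}\circ t_{\mathbf{fg}}=t_{\mathbf{fh}}.$$
Repetitions are allowed here, so $t_{\mathbf{ff}}=\mathrm{id}$ and $t_{\mathbf{gf}}=t_{\mathbf{fg}}^{-1}$.

For arbitrary $\mathbf f,\mathbf f'$, choose $\mathbf g$ generic relative to each, and put $t_{\mathbf{ff}'}=t_{\mathbf{gf}'}\circ t_{\mathbf{fg}}$. Given two choices $\mathbf g,\mathbf g'$, choose $\mathbf h$ generic relative to each of the four unions involved. The displayed identity shows that both choices give $t_{\mathbf{hf}'}\circ t_{\mathbf{fh}}$. Using one auxiliary sequence for three given sequences proves (b).

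Finally, the construction uses only the immersions $\iota_{f_j}$ and the continuation elements, for large $j$. By Proposition 3.3 it is independent of $\Phi$. ∎

The next result says that $A(\iota)$ is approximated by the algebras of Akaho and Joyce.

**Proposition 4.4.** *Suppose $\sum\|f_j\|<\infty$. For large $s$ there are filtered algebras $Z_s$ and strict surjections*
$$F(f_s,f_s)\longleftarrow Z_s\longrightarrow A(\mathbf f)$$
*whose kernels are $(\epsilon_s,\hbar)$-contractible, where $\epsilon_s\to0$. Both maps induce $\epsilon_s$-isomorphisms on $Q_\delta$ for $\delta\le\hbar$.*

*Proof.* Let $Z_s$ consist of the families on the cells $o_j,t_j$ with $j\ge s$ whose valuations are bounded below, with the twisted operations. Raise the valuation on $t_j$ by $\|f_j\|+\|f_{j+1}\|$, and give $Z_s$ the infimum valuation. Then $v(e)\ge0$, and $Z_s$ is a filtered algebra with $v(\mathfrak m_0)\ge\hbar$.

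The first kernel is the bounded product of the cones on the pairs $(o_{j+1},t_j)$, for $j\ge s$. The rest of $\mathfrak m_1$ maps the $j$th cone to the next. The second kernel consists of the null families. It is the completed sum of the cones on the pairs $(o_j,t_j)$, and the rest of $\mathfrak m_1$ maps each cone to the previous one.

In either case let $K$ be given by Lemma 3.4 on each cone. Then $[\mathfrak m_1,K]=1+\nu+E$. Here $\nu$ shifts $j$ by one step in a fixed direction, losing at most a constant times the norms of the perturbations involved. The term $E$ has valuation at least $\hbar$ minus a constant times $\max_{j\ge s}\|f_j\|$.

Thus every matrix entry of $\sum_m(-\nu)^m$ loses at most a constant times $\sum_{j\ge s}\|f_j\|$. In the first case each output component is a finite sum. In the second it converges, because the input is null. For large $s$, the operator $1+\nu+E$ is therefore invertible with the same bound, and (∗) applies.

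Both maps are surjective on $\{v>\lambda\}$ for every $\lambda$, and $T^{\epsilon_s}$ kills $Q_\delta$ of their kernels. The last claim follows from the long exact sequence. ∎

## 5. Gapped filtered $A_\infty$ algebras from locally exact immersions

**Definition 5.1.** Suppose $\iota(p)=\iota(q)$. Choose a primitive $\theta$ of $\omega$ near this point, and primitives $\psi_p,\psi_q$ of $\iota^*\theta$ near $p,q$. We call $\iota$ *locally exact* if, for all such $p,q$, the function $\psi_p(p')-\psi_q(q')$ is constant on $L\times_ML$ near $(p,q)$.

This function has zero derivative along every smooth path in $L\times_ML$. So $\iota$ is locally exact whenever $L\times_ML$ is locally a finite union of connected submanifolds. This covers clean immersions and immersions with finitely many self-intersection points. By stratification of analytic sets, it also covers immersions which are real analytic for some analytic structures on $L$ and $M$.

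**Lemma 5.2.** *If $\iota$ is locally exact, there are a primitive $\theta$ of $\omega$ near $\iota(L)$ and a function $\psi$ on $\iota(L)$ with $\iota^*\theta=d(\psi\circ\iota)$. Any two such pairs differ near $\iota(L)$ by $(dS,S)$, for a smooth function $S$.*

*Proof.* Germs of such pairs form a sheaf on $\iota(L)$. Its stalks are nonempty by local exactness, since the fibres of $\iota$ are finite. Germs of smooth functions on $M$ act freely and transitively on the stalks by $(\theta,\psi)\mapsto(\theta+dS,\psi+S)$. A torsor under a soft sheaf has a global section, and this section extends to a neighbourhood of the compact set $\iota(L)$. ∎

Near the zero section we have $\Phi^*\theta=\theta_{\rm can}+d\hat\psi$, where $\hat\psi|_L=\psi\circ\iota$. For small $f$ it follows that $\iota_f^*\theta=d\psi_f$, with $\psi_f=f+\hat\psi\circ df$. Extend the action of §3.2 to all generators $x=(p,q)$ of $F(f,g)$ by
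$$a(x)=\pm\big(\psi_f(p)-\psi_g(q)\big).$$
For small $f,g$ this is independent of $\theta,\psi$ and $\Phi$. By compactness of $L\times L$, we have $\max|a|\to0$ as $f,g\to0$.

We now use the *rescaled basis* $T^{a(x)}x$. By the *exponents* of a map we mean the powers of $T$ appearing in this basis.

**Lemma 5.3.** *There is a discrete monoid $G\subset[0,\infty)$ with the following property. For each $l$ and all perturbations sufficiently close to $0$, every supported map with at most $l$ inputs has exponents in $G$. If it has no inputs, its exponents are positive.*

*Proof.* Let $U$ be a compact neighbourhood of $\iota(L)$ with smooth boundary, inside the domain of $\theta$. Put $\omega'=\omega-d(\chi\theta)$, where $\chi$ is a cutoff equal to $1$ near $U$. A tree of polygons of area $E$ has a class $\beta$ in the lattice $\Gamma=H_2(M,U;\mathbb Z)/\text{torsion}$. Stokes' theorem gives
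$$E=\omega'(\beta)+a(x_0)-\sum_{i\ge1}a(x_i).$$
So the corresponding exponent is $\omega'(\beta)$.

Choose closed $2$-forms vanishing on $U$ which represent a basis of $H^2(M,U;\mathbb R)$. They define a norm on $\Gamma\otimes\mathbb R$, which we scale so that nonzero lattice points have norm $\ge1$. Area controls the Riemannian area of a holomorphic curve, so $|\beta|\le cE$, with $c$ independent of the perturbations.

If $c(l+1)\max|a|\le\frac12$, then $|\beta|\le c\,\omega'(\beta)+\frac12$. Hence $|\beta|\le2c\,\omega'(\beta)$, including when $\beta=0$. The classes satisfying this inequality form a monoid, with finitely many below each value of $\omega'$. Let $G$ be its image under $\omega'$. With no inputs we have $E\ge\hbar$, so the exponent is positive once $\max|a|<\hbar$. ∎

Recall from [AJ, Def. 3.21] that an $A_{N,0}$ algebra consists of the operations $\mathfrak m_k^\lambda$, and the relations, with $\|\lambda\|+k-1\le N$. Here $\|\lambda\|$ is $\lfloor\lambda\rfloor$ plus the largest number of nonzero elements of $G$ with sum $\lambda$. Any given $(k,\lambda)$ lies in this range for large $N$.

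We use the following facts about an $A_{N,0}$ morphism which induces an isomorphism on $\mathfrak m_1^0$-cohomology [AJ, Cor. 3.18, Ths. 3.22, 3.23].

(i) It is a homotopy equivalence. If it is strict and surjective, it has a right inverse.

(ii) If its target extends to an $A_{N+1,0}$ algebra, then its source and the morphism extend too.

(iii) If it is homotopic to the truncation of an $A_{N+1,0}$ morphism, then it extends to a morphism homotopic to that one.

**Theorem 5.4.** *Let $\iota$ be as in Theorem 4.3, and locally exact.*

(a) *There is a minimal gapped filtered $A_\infty$ algebra $B(\iota)=(\mathcal H\otimes\Lambda,\mathfrak n)$, where $\mathcal H=H^*(L;\mathbb Q)\oplus\mathcal H_{\rm loc}$ is finite-dimensional. Any two outcomes of its construction are related by a gapped isomorphism, determined up to homotopy, and these compose up to homotopy.*

(b) *There is a weak homotopy equivalence $B(\iota)\to A(\iota)$.*

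(c) *If $\iota$ has only transverse double points, then $B(\iota)$ is canonically isomorphic to the algebra of Theorem 2.4.*

*Here $\mathcal H_{\rm loc}$ is the cohomology of the exponent zero part of $\mathfrak m_1$ on the double points of any sufficiently small generic $\iota_f$.*

*Proof.* **Step 1: finite approximations.** Fix $N$. For generic $f$ near $0$, Lemma 5.3 makes $F(f,f)$, in the rescaled basis, an $A_{N,0}$ algebra $F_f^N$.

Supported morphisms and homotopies truncate as well. Their equations contain operations of arbitrarily large arity $l$. But such a term with $k$ inputs contains at least $l-k-1$ constant terms, so its exponent is at least $(l-k-1)\hbar-(k+1)\max|a|$. Only boundedly many arities therefore affect the $A_{N,0}$ equations, and Lemma 5.3 applies to these.

Repeat Definition 4.1 with $S_1$ and $S_2$ in place of $S_r\otimes D$. The continuation elements have exponent zero. By §3, the twisted curvature has positive exponents. So we obtain $A_{N,0}$ algebras for generic pairs and triples near $0$.

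In exponent zero, multiplication by $e_{fg}$ and by $e_{gf}$ are chain maps whose composites are homotopic, up to sign, to multiplication by unit classes. The latter is, up to sign, the identity plus terms strictly increasing $a$, and so is invertible. The cones in the proof of Proposition 4.2 are therefore acyclic in exponent zero, and the restrictions to faces are homotopy equivalences by (i).

The proof of Theorem 4.3 now gives homotopy classes of equivalences $t_{fg}:F_f^N\to F_g^N$, for all generic $f,g$ near $0$. They are transitive, and compatible with changes of model and with truncation in $N$.

**Step 2: construction.** Choose a generic sequence $f_j\to0$ with $\sum\|f_j\|<\infty$, so that Step 1 applies to $(f_j,f_{j+1})$ with $N=j$. Let $P_j$ be the $A_{j,0}$ algebra of this pair. Let $V$ be the vector space underlying $F^1_{f_1}$, and let $\gamma^1$ be the identity.

Suppose given an $A_{j,0}$ structure on $V$ and an equivalence $\gamma^j:V\to F^j_{f_j}$. By (i), lift $\gamma^j$ to $\hat\gamma^j:V\to P_j$. Project this to $F^j_{f_{j+1}}$. By (ii), extend the structure and the projected morphism to level $j+1$, and call the extended morphism $\gamma^{j+1}$.

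The union of these structures is a gapped filtered $A_\infty$ algebra $B=V\otimes\Lambda$. Let $B(\iota)$ be its minimal model [AJ, Th. 3.17]. By Corollary 3.2, the exponent zero differential vanishes on $H^*(L)$ and does not connect it with the double points. This gives the stated form of $\mathcal H$.

**Step 3: uniqueness.** For every $N$ and all generic $f$ near $0$, the algebra $B$ comes with a homotopy class of $A_{N,0}$ equivalences $B\to F_f^N$, compatible with the $t_{fg}$ and with truncation. This property survives enlarging $\mathcal J$ and $G$; for $G$, see the proof of [AJ, Th. 11.2].

Let $B'$ be another algebra with this property. We obtain homotopy classes of $A_{N,0}$ equivalences $B\to B'$, compatible with truncation. By (iii) they have representatives extending one another, and these define a gapped homotopy equivalence.

Two such equivalences are $A_{N,0}$ homotopic for all $N$. The homotopy equation is affine linear, with finitely many unknowns in each coefficient. So they are homotopic, as in Lemma 2.5. The same argument proves compatibility with composition. A homotopy equivalence of minimal algebras is an isomorphism, which proves (a).

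In case (c) the perturbation $f=0$ is generic, and $a=0$ on its generators. The algebra of Theorem 2.4 then has the characterizing property, and (c) follows.

**Step 4: comparison with $A(\iota)$.** Define $\phi_k:B^k\to A(\mathbf f)$ using $\gamma^j_k$ on the cell $o_j$ and the edge component of $\hat\gamma^j_k$ on $t_j$. Set undefined coefficients to zero.

Let $\alpha_j$ be the maximum of $|a|$ on generators involving $f_j,f_{j+1}$, so that $\alpha_j\to0$. Let $g_0>0$ be a lower bound for $G\setminus\{0\}$. The $j$th components of $\phi_k$ have valuation $\ge-\alpha_j$, and those of $\phi_0$ have valuation $\ge g_0-\alpha_j$. Hence $v(\phi_k)\ge0$ and $v(\phi_0)>0$.

Fix $k$ and $E$, and consider the morphism equation with $k$ inputs on the cells $o_j,t_j$, for large $j$. A term whose outer operation has arity $l$ contains at least $l-k$ copies of $\phi_0$. So it has valuation at least $(l-k)g_0/2-(k+1)\alpha_j$, which exceeds $E$ for all $l$ above a bound independent of $j$.

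For large $j$ the remaining operations have exponents in $G$, and the equation holds in all exponents $\le E+1$ by construction. The error is therefore a null family. Thus $\phi$ is a morphism.

Now fix $\delta<\frac14\min(g_0,\hbar)$, take $s$ large, and put $\alpha=\sup_{j\ge s}\alpha_j$. The same formulae lift $T^\alpha\phi_1$ to a chain map
$$B_{>0}/B_{>\delta}\longrightarrow(Z_s)_{>0}/(Z_s)_{>\delta}.$$
Its projection to $F(f_s,f_s)$ is $T^\alpha$ times the exponent zero part of $\gamma_1^s$. That part is a chain homotopy equivalence over $\mathbb Q$ in the rescaled basis. Rescaling changes valuations by at most $\alpha$, so the projection induces an $O(\alpha)$-isomorphism on $Q_\delta$.

Apply Proposition 4.4 and let $s\to\infty$. We find that $Q_\delta(\phi_1)$ is an $\epsilon$-isomorphism for every $\epsilon>0$. So $\Lambda_+$ kills $Q_\delta$ of the cone of $\phi_1$. But the inequalities defining $Q_\delta$ are strict, so each of its classes is divisible by some $T^\epsilon$. Hence $Q_\delta$ of the cone vanishes, proving (b). ∎

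## 6. Bounding cochains and Lagrangian Floer cohomology

### 6.1. The Floer cohomology of an arbitrary immersion

Let $\mathcal M(\iota)$ be the set of gauge classes of bounding cochains of $A(\iota)$. For a bounding cochain $b$, let $HF^*((\iota,b);\Lambda)$ be the cohomology of $\mathfrak m_1^{b,b}$, with degrees and product as in [AJ, Def. 13.1].

**Theorem 6.1.** (a) *The set $\mathcal M(\iota)$ is independent of choices up to canonical bijection. The algebra $HF^*((\iota,b);\Lambda)$ depends up to isomorphism only on $[b]\in\mathcal M(\iota)$.*

(b) *Let $\mathbf f$ be as in Proposition 4.4. Then $\mathcal M(\iota)\ne\emptyset$ if and only if, for some $a>0$, infinitely many $\iota_{f_j}$ have a bounding cochain of valuation $\ge a$. Each bounding cochain $b$ of $A(\iota)$ gives bounding cochains $b_j$ for all large $j$, with valuations bounded away from zero, such that*
$$HF^*((\iota,b);\Lambda)\cong HF^*((\iota_{f_j},b_j);\Lambda).$$
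*In particular, Floer cohomology is finite-dimensional.*

(c) *For locally exact $\iota$, both invariants may be computed from $B(\iota)$. For transverse double points they agree with those of [AJ].*

*Proof.* Homotopic morphisms induce the same map on gauge classes. Gauge equivalent cochains have isomorphic cohomology, by Lemma 2.2(b) in the mapping path algebra of the identity. So (a) follows from Theorem 4.3 and Corollary 2.3(b).

For (b) we may assume $a\le\hbar$. Take $s$ with $\epsilon_s<a/4$, and put $\delta=a/2$. By Proposition 4.4 and Lemma 2.2(a), a bounding cochain of valuation $\ge a$ in $F(f_s,f_s)$ lifts to $Z_s$, and so gives one in $A(\iota)$.

Conversely, a bounding cochain of $A(\iota)$ of valuation $>a$ has a representative of valuation $\ge a$ in $Z_s$, for large $s$. The same lemma corrects it to a bounding cochain of $Z_s$ of valuation $\ge3a/4$. Let $b_j$ be its components on the $o_j$. For large $j$, Lemma 2.2(b) shows that both projections from $Z_j$ induce isomorphisms on twisted cohomology.

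Part (c) follows from Theorem 5.4 and Corollary 2.3(b). In [AJ], gauge equivalence is defined using automorphisms homotopic to the identity. This gives the same relation as ours: a homotopy evaluated on $b$ is a gauge equivalence, and conversely Lemma 2.2(c) applies in the convolution algebra to a homotopy with only a constant term. ∎

### 6.2. An immersion with no gapped model

**Theorem 6.2.** *Every compact $(M,\omega)$ contains a smooth compact spin Lagrangian immersion $\iota$ such that $A(\iota)$ is not connected to any gapped algebra, of any rank, by a chain of weak homotopy equivalences.*

*Proof.* Take an embedded Lagrangian torus $L_0$, and let $\hbar_0$ be its constant from §3. Choose a small smooth function $w$ on $L_0$ which vanishes except for disjoint radial wells of depths $\ell_i$ in one coordinate ball, and disjoint radial peaks of heights $\ell_i$ in another. Here $\ell_i\downarrow0$ rapidly enough for $w$ to be smooth. The sublevel set barcodes of $w$ and $-w$ both contain bars of lengths $\ell_i$, for all $i\ge2$.

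Let $\iota$ be the disjoint union of $L_0$ and the graph of $dw$. Its small perturbations are unions of graphs of $df'$ and $d(w+f'')$. Choose a sequence $\mathbf f$ of them as in Proposition 4.4.

Suppose $A(\iota)$ is connected to a gapped algebra. Fix $\delta<\hbar_0$ small enough that $Q=Q_\delta(A(\iota))$ has the form (1). Then, for $0<\ell<\delta$,
$$x\in Q,\quad T^\ell x=0\quad\Longrightarrow\quad x\in T^{\delta-\ell}Q.\tag{3}$$

Fix $i\ge2$ with $\ell_i<\delta/4$. By Proposition 3.3 for $L_0$, the complex $F(f_j,f_j)$ modulo $T^{\hbar_0}$ has as a direct summand the action-weighted Morse complex of a function tending to $\pm w$. By stability of barcodes [CSGO], for large $j$ this has a summand $\Lambda_0\xrightarrow{T^\ell}\Lambda_0$ with $\ell_i/2<\ell<2\ell_i$. Hence $Q'=Q_\delta(F(f_j,f_j))$ has a summand $\Lambda_+/T^\ell\Lambda_+$. Let $x$ be the class of $T^{\ell/2}$ in it.

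An $\epsilon$-isomorphism has an inverse up to multiplication by $T^{2\epsilon}$. So Proposition 4.4 gives maps $Q'\to Q\to Q'$ with composite $T^{4\epsilon_j}$. Since $T^\ell x=0$, property (3) implies $T^{4\epsilon_j}x\in T^{\delta-\ell}Q'$. As $\delta-\ell>\ell$, projecting to the summand gives $T^{4\epsilon_j}x=0$. This is false once $4\epsilon_j<\ell_i/4$. ∎

### 6.3. Remaining questions

Local exactness is sufficient for a gapped model to exist, and Theorem 6.2 shows that some hypothesis is needed. We do not know a necessary and sufficient condition. We have also not compared $B(\iota)$ with the de Rham algebra of [Fuk1] for clean immersions, or $A(\iota)$ with the completed category of [Fuk2]. Our algebras, like those of Theorem 2.4, are not claimed to be strictly unital.
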